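\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\R}{{\bf R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\F}{\mathcal F}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{Nonexistence and nonuniqueness for degenerate dispersive equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for generic data in $H^2(\R)$ neither the degenerate Airy equation $u_t=2uu_{xxx}$ nor the $K(2,2)$ equation $u_t=(u^2)_{xxx}+(u^2)_x$ has a solution which stays bounded in $H^2$ for any positive time. The same is true in $H^s$ for every $s>1$, except possibly $s=3/2$ for the degenerate Airy equation. For that equation the threshold $s=1$ is sharp: every datum in $H^1$ has infinitely many $H^1$ solutions. We also give explicit smooth, compactly supported data for which $K(2,2)$ has no solution in any $H^s$ with $s>3/2$, and the degenerate Airy equation has none in $H^{5/2}$.
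\end{abstract}

\maketitle

\section{Introduction}

The local theory of quasilinear equations of KdV type relies on a lower bound for the dispersion \cite{CKS}. No such bound is available when the coefficient of $u_{xxx}$ is the unknown itself and the data decay at infinity. We study the family
\begin{equation}\label{eq}
u_t=2uu_{xxx}+2\alpha u_xu_{xx}+2\beta uu_x,\qquad x\in\R,
\end{equation}
where $\alpha,\beta\in\R$. It contains the degenerate Airy equation ($\alpha=\beta=0$) and the $K(2,2)$ equation of Rosenau \& Hyman \cite{RH} ($\alpha=3$, $\beta=1$). Put
$$
\gamma:=\alpha-3,\qquad s_\alpha:=\tfrac32-\alpha .
$$
Then \eqref{eq} reads $u_t=Q(u):=\partial_x\F(u)$, where
$$
\F(u):=(u^2)_{xx}+\gamma u_x^2+\beta u^2=2uu_{xx}+(\alpha-1)u_x^2+\beta u^2 .
$$
The flux $\F$ maps bounded sets of $H^1$ to bounded sets of $H^{-1}$. If $\gamma\neq0$ it is not defined on $H^s$ for $s<1$. For $s\ge1$, an {\it $H^s$ solution on $[0,T]$} is a real function $u\in L^\infty(0,T;H^s(\R))$ which satisfies $u_t=Q(u)$ in distributions. Such a function is Lipschitz in time with values in $H^{-2}$, and hence weakly continuous in $H^s$. So its initial value is defined and its $H^s$ bound holds at every time.

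Ambrose, Simpson, Wright \& Yang \cite{ASWY} used a self-similar solution to show that solutions of the degenerate Airy equation which start arbitrarily small in $H^2$ can be arbitrarily large at time one. They also gave numerical evidence that $K(2,2)$ is ill-posed in $H^2$, even for positive data. The strongest subsequent results we know of are due to Jeong \& Oh \cite{JO}. For both equations they construct smooth data having no solution in $L^\infty_tC^6$, and they remark that $C^6$ can be replaced by $H^s$ with $s>11/2$. They also prove norm inflation for solutions assumed to be of class $C^{4,1}$, and note that it can be measured in $H^s$ for $s>s_\alpha$. They point out that their results do not reach $H^2$, and predict that for the degenerate Airy equation the mechanism persists for all $s>3/2$.

We prove three results.
\begin{itemize}
\item If $s>1$ and $s\ne s_\alpha$, the data which have a local $H^s$ solution form a meagre subset of $H^s$. The same holds among positive data (Theorem \ref{generic}). This gives the ill-posedness of $K(2,2)$ suggested in \cite{ASWY} and the range predicted in \cite{JO}. It also shows that existence fails {\it below} $s_\alpha$.
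\item If $\alpha\neq3$, every datum in $H^1$ has infinitely many local $H^1$ solutions (Theorem \ref{exist}). Thus the condition $s>1$ is sharp.
\item If $s>3/2$ and $s\ge 5/2-\alpha$, a datum which has an $H^s$ solution is real analytic near each zero at which its slope is negative (Theorem \ref{analytic}). This lowers the exponent $11/2$ for nonexistence with smooth data to $3/2$ for $K(2,2)$, and to $5/2$ for the degenerate Airy equation.
\end{itemize}
For the degenerate Airy equation, solvability for generic data is therefore decided for every $s\geq 1$ other than $3/2$. At $s=3/2$ we do not decide it, although the equation is ill-posed there too (Remark \ref{explicit}). We also leave open the case $s\le1$ of $K(2,2)$.

Our first proof tests the solution against a wave packet which travels through a degenerating background. This idea and the exponent $s_\alpha$ come from \cite{JO}; the variable $\int u^{-1/3}dx$ is used, for a related equation, in \cite{GHM}. What is new is that we build the packet on the low frequencies of the unknown solution, and follow it only for a time $N^{-2}$, where $N$ is its frequency.

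The second proof is by convex integration, in the form given by De Lellis \& Sz\'ekelyhidi \cite{DS}, with concentrated waves and a temporal corrector as in Buckmaster \& Vicol \cite{BV}. (Convex integration has been applied to very rough solutions of semilinear KdV equations in \cite{GMPR}.) Here the waves can cancel an error of one sign only, and most of the work lies in arranging that sign.

The third proof reads the backwards heat operator identified in \cite{ASWY} as a smoothing effect in reversed time. Its linear prototype is in Craig \& Goodman \cite{CG}. Tsugawa \cite{T} and Roy \cite{Roy} used hidden parabolic smoothing to prove nonexistence for nondegenerate equations.

In Section \ref{s2} we deduce generic nonexistence from a statement about wave packets, which is proved in Section \ref{s3}. In Section \ref{s4} we turn a subsolution into $H^1$ solutions, and in Section \ref{s5} we construct the subsolution. Section \ref{s6} concerns analyticity. Throughout, $\|\cdot\|$ is the $L^2$ norm in $x$, $\jb\xi=(1+\xi^2)^{1/2}$, $\|f\|_{H^s}=\|\jb D^sf\|$, and $P_M$ is the Fourier projection onto $|\xi|\le M$.

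\section{Wave packets imply nonexistence for \eqref{eq}}\label{s2}

On a positive background $f$, a short wave moves quickly to the right and its $H^s$ norm varies like $f^{(s_\alpha-s)/3}$. The next proposition says that every $H^s$ solution feels this effect.

\begin{proposition}\label{packet}
Let $s>1$ and $\delta>0$, and let $f\in C_c^\infty(\R)$ be positive on $[x_0,x_1]$, where $x_0<x_1$. There are smooth real functions $g_N$, supported in a fixed compact subset of $\{f>0\}$, with the following properties.
\begin{enumerate}
\item[(i)] $\limsup_{N\to\infty}\|g_N\|_{H^s}\le1$ and $\|g_N\|_{L^\infty}\to0$.
\item[(ii)] Let $T,K>0$. If for all large $N$ there is an $H^s$ solution $u^N$ on $[0,T]$ with $\sup_t\|u^N(t)\|_{H^s}\le K$ and $\|u^N(0)-f-\delta g_N\|_{H^s}\le N^{-2}$, then
\begin{equation}\label{amp}
K\ge\frac\delta5\left(\frac{f(x_0)}{f(x_1)}\right)^{(s-s_\alpha)/3}.
\end{equation}
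\end{enumerate}
\end{proposition}

We prove it in the next section, after drawing the main consequence. Let $\mathcal S(T,K)$ be the set of data which have an $H^s$ solution on $[0,T]$ of norm at most $K$. Let $H^s_+$ be the closed cone of nonnegative functions in $H^s$.

\begin{theorem}\label{generic}
Let $s>1$ and $s\neq s_\alpha$. For all $T,K>0$, the set $\mathcal S(T,K)$ is nowhere dense in $H^s$, and $\mathcal S(T,K)\cap H^s_+$ is nowhere dense in $H^s_+$. Consequently there is a dense $G_\delta$ set of data in $H^s$, and a dense $G_\delta$ set of strictly positive data in $H^s_+$, for which \eqref{eq} has no $H^s$ solution on any interval $[0,T]$.
\end{theorem}

\begin{proof}
Let $X$ be $H^s$ or $H^s_+$, and suppose that $\mathcal S(T,K)\cap X$ is dense in a nonempty open subset $\mathcal O$ of $X$. This subset contains a function in $C_c^\infty$. Adding a small bump with disjoint support, we obtain $f\in \mathcal O\cap C_c^\infty$ which is positive on a bounded open interval and vanishes at both of its ends. Fix $\delta$ so that $\mathcal O$ contains the ball of $X$ with center $f$ and radius $2\delta$.

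As $x_0<x_1$ range over the interval, $f(x_0)/f(x_1)$ takes arbitrarily large and arbitrarily small values. Since $s\ne s_\alpha$, we can choose $x_0,x_1$ so that \eqref{amp} fails. By (i), $f+\delta g_N\in\mathcal O$ for large $N$. Density provides the solutions required in (ii), which is a contradiction.

The last assertion follows from Baire's theorem applied to the sets $\mathcal S(1/n,n)$, since the strictly positive functions form a dense $G_\delta$ in $H^s_+$.
\end{proof}

In particular, given $T$ and $K$, there are strictly positive Schwartz data, arbitrarily small in $H^2$, from which no solution of $K(2,2)$ has $H^2$ norm at most $K$ throughout $[0,T]$.

\begin{remark}
The condition $s\ne s_\alpha$ cannot be removed for the whole family. If $\alpha=-1/2$ and $\beta=0$, then $s_\alpha=2$, $\int u_{xxxx}Q(u)\,dx=0$ and $|\int uQ(u)\,dx|\le C\|u\|_{H^2}^3$. Galerkin's method then gives a local $H^2$ solution for every $H^2$ datum. This cancellation was used by Ambrose \& Wright \cite{AW}.
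\end{remark}

\begin{remark}\label{explicit}
Let $A(x)=-\frac1{12}x(1-|x|)_+^2$, which lies in $H^s$ for all $s<5/2$. The function $2AA''-(A')^2$ is continuous and piecewise smooth, with derivative $-A$. Hence
$$
u(x,t)=\frac{\lambda^3A(x/\lambda)}{t-t_0}
$$
solves the degenerate Airy equation for $t\neq t_0$. Taking $t_0>0$ and $\lambda\to0$ gives arbitrarily small data whose solutions blow up at time $t_0$. So that equation is ill-posed in $H^{3/2}$ as well.
\end{remark}

\section{Construction of the wave packets}\label{s3}

We now prove Proposition \ref{packet}. Constants may depend on everything except $N$ and $t$.

\subsection{The data}
Fix a compact interval $I$ on which $f>0$ and whose interior contains $[x_0,x_1]$. On $I$ put
$$
Y(x):=\int_{x_0}^xf^{-1/3},\qquad \nu:=\frac{\alpha-2}3,\qquad B_j:=f^\nu\chi(Y-Y(x_j))\quad(j=0,1).
$$
Here $\chi\in C_c^\infty$ is real, $\|\chi\|=1$, and $\supp\chi$ is a small interval around $0$. Let $\kappa_0$ be the maximum of $f^{-1/3}$ on $\supp B_0$, and $\kappa_1$ its minimum on $\supp B_1$. As $\supp\chi$ shrinks,
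$$
\kappa_j^{-s}\|B_j\|\to f(x_j)^{s/3+\nu+1/6}=f(x_j)^{(s-s_\alpha)/3}.
$$
So, for a suitable fixed $\chi$, \eqref{amp} will follow from
\begin{equation}\label{goal}
\tfrac12\delta\kappa_0^{-s}\|B_0\|\le 2K\kappa_1^{-s}\|B_1\|.
\end{equation}
Define
$$
g_N:=(N\kappa_0)^{-s}\|B_0\|^{-1}B_0\cos NY.
$$
For each integer $m\geq0$ we have $\|B_0\cos NY\|_{H^m}\le(1+o(1))(N\kappa_0)^m\|B_0\|$. Interpolation gives (i).

\subsection{The background}
Let $u=u^N$ be as in (ii). We consider only times $0\le t\le t_N:=Y(x_1)/(6N^2)$. Since $s>1$, we can set
$$
M:=N^\theta\quad\text{with}\quad \frac{s+1}{2s}<\theta<1,\qquad a:=P_Mu,\qquad v:=u-a .
$$
The difference $u(t)-u(0)$ is $O(N^{-2})$ in $H^{-2}$ and bounded in $H^s$, and $\|v\|_{H^1}\le CM^{1-s}$. Hence $a\to f$ uniformly in $x$ and $t$. For large $N$ we may therefore define $k$ and $y$ on $I$ by
$$
y_x=k:=a^{-1/3},\qquad \int_Iy\,dx=\int_IY\,dx .
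$$
Then $y\to Y$ uniformly.

Call a family of functions $g$ {\it tame} if
$$
\|\partial_x^jg\|_{L^\infty(I)}+\|\partial_x^{j+1}g\|_{L^2(I)}\le C_jM^j\qquad\text{for all } j\ge0.
$$
A product of derivatives of tame functions, of total order $d\ge1$, is $O(M^{d-1})$ in $L^2(I)$. So smooth functions of tame functions are tame. As $u$ is bounded in $H^1$, the functions $a$, $k$ and $y$ are tame.

Next, $a_t=F_x$ where $F=P_M\F(u)$ satisfies $\|\partial_x^jF\|\le C_jM^{j+1}$. Also
$$
y_{xt}=-\tfrac13(a^{-4/3}F)_x+\tfrac13(a^{-4/3})_xF .
$$
The last term is $O(M)$ in $L^1(I)$, and $y_t$ has mean zero. Thus
\begin{equation}\label{time}
\|\partial_x^ja_t\|\le C_jM^{j+2},\qquad \|\partial_x^jy_t\|_{L^2(I)}\le C_jM^{j+1}\qquad(j\ge0).
\end{equation}

\begin{lemma}\label{osc}
Suppose that $g$ is supported in the interior of $I$ and $\|\partial_x^jg\|\le C_jM^j$ for all $j\geq0$. Let $\kappa$ be the minimum of $k$ on $\supp g$. Then for each $r>0$,
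$$
\|ge^{iNy}\|_{H^{-r}}\le N^{-r}\left(2\kappa^{-r}\|g\|+o(1)\right).
$$
The same holds with $Y,Y'$ in place of $y,k$.
\end{lemma}

\begin{proof}
Let $\|h\|_{H^r}=1$ and $h_0=P_{N\kappa}h$. Then $h-h_0$ contributes at most $(N\kappa)^{-r}\|g\|$ to $\int ge^{iNy}h\,dx$. In the integral containing $h_0$, integrate by parts $m>r$ times, using $e^{iNy}=(iNk)^{-1}\partial_xe^{iNy}$. The term in which all derivatives fall on $h_0$ is at most $(N\kappa)^{-m}\|g\|(N\kappa)^{m-r}$. A term with $j<m$ derivatives on $h_0$ is $O(N^{-m}M^{m-j}N^{(j-r)_+})$. This is $o(N^{-r})$ if $m(1-\theta)>r$.
\end{proof}

\subsection{The test function}
Since $Q$ is quadratic, $Q(u)=Q'(a)u-Q(a)+Q(v)$. So if $\psi$ is smooth and compactly supported in $x$, and Lipschitz in $t$ together with its $x$-derivatives, then
\begin{equation}\label{dual}
\frac d{dt}\int u\psi\,dx=\int u\,\mathcal L\psi\,dx-\int Q(a)\psi\,dx+\int Q(v)\psi\,dx,
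\end{equation}
where
$$
\mathcal L\psi:=\psi_t-2a\psi_{xxx}+2\gamma(a_x\psi_x)_x-2\beta a\psi_x .
$$
We take
$$
\psi:=Be^{i\Phi},\qquad \Phi:=Ny-2N^3t,\qquad B:=a^\nu\chi(y-6N^2t).
$$
The amplitude $B$ is tame and is supported in the interior of $I$. In $\mathcal L\psi$ the terms of order $N^3$ cancel because $ak^3=1$, and we find
$$
e^{-i\Phi}\mathcal L\psi=B_t+6N^2a^{1/3}\Big(B_x-\nu\frac{a_x}aB\Big)+iNy_tB+NG_2+G_3 .
$$
Here $G_d$ is a sum of products of derivatives of tame functions, of total order at most $d$. By the choice of $B$, the first two terms add up to $(a^\nu)_t\chi+a^\nu y_t\chi'$. Now \eqref{time} gives $\|\partial_x^j(e^{-i\Phi}\mathcal L\psi)\|\le C_jNM^{j+1}$, and Lemma \ref{osc} yields
$$
\Big|\int u\,\mathcal L\psi\,dx\Big|\le CN^{1-s}M=o(N^{2-s}).
$$
The same lemma, with $r$ large, gives
$$
\Big|\int Q(a)\psi\,dx\Big|\le\|Q(a)\|_{H^r}\|\psi\|_{H^{-r}}\le CM^{r+3}N^{-r}=o(N^{2-s}).
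$$
Finally $|\partial_x^j\psi|\le CN^j$, so the lower bound on $\theta$ gives
$$
\Big|\int Q(v)\psi\,dx\Big|\le CN^3\|v\|^2+CN\|v_x\|^2\le CN^3M^{-2s}=o(N^{2-s}).
$$
By \eqref{dual}, $N^s\int u\psi\,dx$ changes by $o(1)$ between $t=0$ and $t=t_N$.

\subsection{Final steps}
By Lemma \ref{osc}, $\|P_Mg_N\|_{H^1}\le CM^{r+1}N^{-r}$ for every $r$. Hence $a(0)-f=O(N^{-2})$ and $\psi(0)=B_0e^{iNY}+O(N^{-1})$ uniformly on $I$. The lemma also shows that $f$ and $u(0)-f-\delta g_N$ contribute $o(N^{-s})$ to $\int u\psi\,dx$ at $t=0$. Therefore
$$
N^s\int u(0)\psi(0)\,dx\to\tfrac12\delta\kappa_0^{-s}\|B_0\|.
$$
At $t=t_N$ we have $B\to B_1$ uniformly, and the supports converge. By Lemma \ref{osc},
$$
\limsup_{N\to\infty} N^s\Big|\int u(t_N)\psi(t_N)\,dx\Big|\le2K\kappa_1^{-s}\|B_1\|.
$$
This proves \eqref{goal}, and with it Proposition \ref{packet}. \qed

\section{Subsolutions imply existence in $H^1$}\label{s4}

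In this section and the next we assume $\gamma\neq0$. For a potential $U$ put
$$
R[U]:=\gamma^{-1}\big(U_t-\F(U_x)\big).
$$
If $R[U]=0$ then $U_x$ solves \eqref{eq}. We call $U$ a {\it subsolution} if it is smooth on $\R\times(0,T)$ and $R[U]>0$ there.

\begin{proposition}\label{sub}
For every $u_0\in H^1$ there are $T>0$ and a subsolution $U$ such that
$$
\sup_{0<t<T}\Big(\|U_x\|_{H^1}+\int R[U]\,dx\Big)<\infty
$$
and $U_x(t)\to u_0$ locally uniformly as $t\to0$. The time $T$ depends only on $\alpha$, $\beta$ and an upper bound for $\|u_0\|_{H^1}$.
\end{proposition}

This is proved in Section \ref{s5}. Here we use it to obtain our second result.

\begin{theorem}\label{exist}
Let $\alpha\ne3$. For every $u_0\in H^1(\R)$ there is $T>0$ such that \eqref{eq} has infinitely many $H^1$ solutions on $[0,T]$ with datum $u_0$. If $\beta=0$, this holds for every $T>0$.
\end{theorem}

The following lemma removes most of $R[U]$ from a rectangle and keeps the remainder positive.

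\begin{lemma}\label{step}
Let $U$ be a subsolution, $J$ a bounded open interval, $0<t_0<t_1<t_2<t_3<T$ and $\ep>0$. There is $Z\in C_c^\infty(J\times(t_0,t_3))$ such that $U+Z$ is a subsolution and
\begin{enumerate}
\item[(i)] $\int_JR[U+Z]\,dx\le\ep$ for $t\in[t_1,t_2]$;
\item[(ii)] $\int_JR[U+Z]\,dx\le\int_JR[U]\,dx+\ep$ for all $t$;
\item[(iii)] $\|Z_x\|\le\ep$ and $\|Z_{xx}\|^2\le2\int_JR[U]\,dx+\ep$ for all $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to obtain the bounds with a fixed multiple of $\ep$. Choose a compact interval $J'\subset J$ with $\int_{J\setminus J'}R[U]\,dx<\ep$ on $[t_1,t_2]$. We first make a perturbation supported in $J\times(t_0,t_3)$ and arbitrarily small in $C^3$, after which $U$ is a polynomial on $J'\times[t_1,t_2]$. By adding a small multiple of a high power of $x$, we arrange that its leading coefficient in $x$ is a nonzero constant.

Write $u=U_x$ and $R=R[U]$ for the perturbed functions, and let $\mathcal O$ be the part of $J\times(t_0,t_3)$ where $u\ne0$. The measure of $\{x\in J':|u(x,t)|<\eta\}$ tends to zero with $\eta$, uniformly on $[t_1,t_2]$. So there is $\zeta\in C_c^\infty(\mathcal O)$ with $0\le\zeta<1$ and
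$$
\int_J(1-\zeta^2)R\,dx<2\ep\qquad\text{for }t\in[t_1,t_2].
$$
On $\mathcal O$ let $k=u^{-1/3}$, using the real cube root, and put
$$
b:=\zeta k^{-2}\sqrt{2R},\qquad d:=6uk^2b_x+\big(6ukk_x+2(\alpha-1)u_xk^2\big)b .
$$
Choose $E\in C_c^\infty(\mathcal O)$ with $E\ge|d/\gamma|$ and $E>0$ on $\supp\zeta$. Choose a smooth function $y$ with $y_x=k$ near $\supp E$.

Let $W\ge0$ be a smooth periodic function such that $W^2$ has mean $1$. The mean $\overline W$ of $W$ can be taken as small as we please. For parameters $\lambda$ and $N$ set $\theta=\lambda(y-6N^2t)$, $\Phi=Ny-2N^3t$ and
$$
Z:=N^{-2}bW(\theta)\cos\Phi+\frac{\alpha+1}{24}N^{-3}k^4b^2W(\theta)^2\sin2\Phi+N^{-2}H(x,t,\theta).
$$
Here $H$ is defined by $H(x,t,0)=0$ and
$$
-6\lambda H_\theta=\gamma\big(\zeta^2R\,(W^2-1)+E\,(W-\overline W)\big).
$$
It is periodic in $\theta$ because the right side has mean zero. We have
\begin{multline*}
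\gamma\big(R[U+Z]-R\big)=\big[Z_t-2uZ_{xxx}-2(\alpha-1)u_xZ_{xx}-2(u_{xx}+\beta u)Z_x\big]-\F(Z_x).
\end{multline*}
We compute modulo $O(N^{-1})$, with $W$ and $\lambda$ fixed. When the first term of $Z$ is inserted in the bracket, the terms of order $N$ and those containing $W'$ cancel because $uk^3=1$, and $dW\cos\Phi$ remains. The second term of $Z$ gives $\frac{\alpha+1}2k^4b^2W^2\cos2\Phi$, and the third gives $-6\lambda H_\theta$. Moreover
\begin{align*}
-\F(Z_x)&=k^4b^2W^2\big(2\sin^2\Phi-(\alpha-1)\cos^2\Phi\big)+O(N^{-1})\\
&=-\gamma\zeta^2RW^2-\tfrac{\alpha+1}2k^4b^2W^2\cos2\Phi+O(N^{-1}).
\end{align*}
Adding these contributions,
\begin{equation}\label{newR}
R[U+Z]=(1-\zeta^2)R-E\overline W+\big(E+\gamma^{-1}d\cos\Phi\big)W(\theta)+O(N^{-1}),
\end{equation}
and the error vanishes outside $\supp E$. The third term lies between $0$ and $2EW(\theta)$. Also $Z_x=O(N^{-1})$ and $Z_{xx}^2\le2\zeta^2RW(\theta)^2+O(N^{-1})$.

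The function $E$ does not depend on $W$. So we can choose $W$ with $E\overline W\le\frac12(1-\zeta^2)R$ and $\overline W\int E\,dx<\ep$. Since $y_x\ne0$ on $\supp E$, integration by parts gives
$$
\int EW(\theta)\,dx\to\overline W\int E\,dx,\qquad \int\zeta^2RW(\theta)^2\,dx\to\int\zeta^2R\,dx
$$
as $\lambda\to\infty$, uniformly in $t$ and $N$. Take $\lambda$ large and then $N$ large. Positivity and (i)--(iii) follow from \eqref{newR} and the bounds after it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}]
Let $U_0$ be the subsolution of Proposition \ref{sub}, and let $I_n=[2^{-n-2}T,T-2^{-n-2}T]$. To pass from $U_n$ to $U_{n+1}$, apply Lemma \ref{step} on every interval $J=(j,j+1)$, $j\in{\bf Z}$, with $[t_1,t_2]=I_n$, $[t_0,t_3]=I_{n+1}$ and tolerance $\ep2^{-n-|j|}/3$. Put $w_n=\partial_x(U_{n+1}-U_n)$ and $r_n(t)=\int R[U_n]\,dx$. For all $t$,
$$
r_{n+1}\le r_n+\ep2^{-n},\qquad\|w_n\|\le\ep2^{-n},\qquad\|\partial_xw_n\|^2\le2r_n+\ep2^{-n}.
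$$
In addition $r_{n+1}\le\ep2^{-n}$ on $I_n$.

Given $t$, let $m$ be the first index with $t\in I_m$. Then $w_n(t)=0$ for $n<m-1$. The two increments with $n=m-1,m$ are bounded in $H^1$ independently of $t$, and $\|w_n(t)\|_{H^1}\le C2^{-n/2}$ for $n>m$. So $\partial_xU_n(t)$ converges in $H^1$, boundedly in $t$, to a limit $u(t)$. Since $r_n\to0$ boundedly, $u$ is an $H^1$ solution. Its datum is $u_0$, because $\|u(t)-\partial_xU_0(t)\|\le4\ep2^{-m}$ and $m\to\infty$ as $t\to0$.

As $\ep$ is arbitrary, $\partial_xU_0$ lies in the $L^\infty_tL^2_x$ closure of the set of solutions with datum $u_0$. So does $\partial_x(U_0+\eta Z)$ for every test function $Z$ and all small $\eta$. The set is therefore infinite.

If $\beta=0$, then \eqref{eq} is invariant under $u\mapsto\lambda^{-1/2}u(\lambda x,\lambda^{5/2}t)$. For $\lambda\ge1$ this map does not increase the $H^1$ norm of the datum. Solving for the rescaled datum and scaling back replaces $T$ by $\lambda^{5/2}T$.
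\end{proof}

\section{Construction of the subsolution}\label{s5}

To prove Proposition \ref{sub}, we first add to the flux a moving point mass of the allowed sign, placed so that it controls the $H^1$ norm. This gives a rough subsolution with a large margin of positivity. We then use the margin to smooth it.

\subsection{A one-sided interpolation inequality}
Let $\mathcal M$ be the Hardy--Littlewood maximal operator, which is bounded on $L^2$. The next lemma is a one-sided version of the pointwise inequality in \cite{MS}.

\begin{lemma}\label{onesided}
Let $p\in C^2\cap L^2$ satisfy $p''\le\Lambda$, where $\Lambda\ge0$. Then $(p')^2\le C\Lambda\,\mathcal Mp$, and for every $\eta>0$
$$
\|p\|_{L^\infty}+\|p'\|_{L^\infty}\le\eta\Lambda+C_\eta\|p\| .
$$
\end{lemma}

\begin{proof}
A concave function $g$ on $[-r,r]$ satisfies $|g(0)|+r|g'(0)|\le Cr^{-1}\int_{-r}^r|g|$. With $g(z)=p(x+z)-\Lambda z^2/2$ this gives
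$$
|p(x)|+r|p'(x)|\le C\Lambda r^2+Cr^{-1}\int_{x-r}^{x+r}|p| .
$$
For the first claim, bound the average by $\mathcal Mp(x)$ and optimize in $r$. For the second, bound it by $Cr^{-1/2}\|p\|$ and take $r$ small.
\end{proof}

\subsection{A rough subsolution}
Choose a smooth weight $h\ge1$ with $h\to\infty$ as $|x|\to\infty$ and $\|hu_0\|_{H^1}\le\|u_0\|_{H^1}+1$, whose derivatives of positive order have bounds independent of $u_0$. One can take $h=1+\sum_i\omega(|x|-L_i)$, with $\omega$ a smooth step and $L_i$ increasing rapidly. Put
$$
\rho(x):=(1+x^2)^{-2},\qquad\mathcal E(u):=u^2+u_x^2+\rho .
$$

\begin{lemma}\label{rough}
Let $C_1>0$. There are $T\in(0,\frac12]$, depending only on $\alpha,\beta,C_1$ and a bound for $\|u_0\|_{H^1}$, a weakly continuous $u:[0,T]\to H^1$ with $u(0)=u_0$, and a measure $R=R_t\,dt$ such that
$$
u_t=\partial_x\big(\F(u)+\gamma R\big),\qquad R\ge C_1\mathcal E(u),\qquad \operatorname*{ess\,sup}_t\int h\,dR_t<\infty .
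$$
\end{lemma}

\begin{proof}
Let $m>0$, and let $X(t)$ be a piecewise constant function; both are chosen below. Consider the ordinary differential equation in $P_nL^2$
$$
v_t=P_n\,h\,\partial_x\big(\F(v/h)+\gamma R^n\big),\qquad R^n:=C_1\mathcal E(v/h)+mh^{-1}\delta_{X(t)},
$$
with $v(0)=P_n(hu_0)$. We follow it as long as $\|v\|_{H^1}\le K$, where $K\geq\|u_0\|_{H^1}+2$ is fixed.

Let $p=-\operatorname{sgn}(\gamma)v_x$ and $\Lambda(t)=\sup_xp''\ge0$. For fixed $n$, $\partial_tp''$ is bounded independently of the choice of $X$. So by resetting $X$ to a maximum point of $p''$ at sufficiently short, equal time steps, we ensure that $p''(X(t))\ge\Lambda(t)-1$ at all times.

Pair the equation with $v-v_{xx}$. The quadratic terms on its right side have the form $2h^{-1}vv_{xxx}+\sum_{i\le1,\,j\le2}c_{ij}(x)\partial_x^iv\,\partial_x^jv$ with bounded coefficients. We integrate the first of these by parts and apply Lemma \ref{onesided}. Their total contribution is at most
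$$
C\int(|v|+|v_x|)(v^2+v_x^2+v_{xx}^2)\,dx\le C_2K^2(\Lambda+K).
$$
The term containing $\rho$ contributes at most $CK$. By Lemma \ref{onesided} again, the point mass contributes
$$
\gamma m\Big[v_{xxx}-v_x+\frac{h'}h(v_{xx}-v)\Big](X)\le-|\gamma|m\big(\tfrac12\Lambda-CK\big).
$$
With $m=2C_2K^2/|\gamma|$ the terms in $\Lambda$ cancel. Thus $\frac d{dt}\|v\|_{H^1}^2\le C$ independently of $n$, and $\|v\|_{H^1}\le K$ on an interval $[0,T]$ independent of $n$.

On this interval $\int h\,dR^n$ is bounded, and $v_t$ is bounded in $H^{-2}$. Along a subsequence, $u^n=v/h$ converges locally uniformly to some $u$, the measures $R^n$ converge weakly, and $(u^n_x)^2$ converges weakly to $u_x^2+\mu$ with $\mu\ge0$. The lemma holds with $R=\mu+\lim R^n$.
\end{proof}

\subsection{Smoothing in space}
For $u$ and $R$ as in Lemma \ref{rough}, there is a continuous function $U$ with $U_x=u$ and $U_t=\F(u)+\gamma R$. Let $\phi(z)=c(1-z^2)_+^2$ have integral one, and put
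$$
\ell(x,t):=\frac t{1+x^2},\qquad\overline g(x,t):=\int\phi(z)g(x+\ell z,t)\,dz .
$$
Since $\phi\in H^2$, this average is also defined for measures and for elements of $H^{-1}$. Set $V=\overline U$, $a=V_x$ and $e=\overline{\mathcal E(u)}$. We claim that
\begin{equation}\label{comm}
\big|R[V]-\overline R\big|\le C_0e,
\end{equation}
where $C_0$ depends only on $\alpha$ and $\beta$.

In the integrals below, $u$ and $u_x$ are evaluated at $x+\ell z$. We differentiate $a=\int\phi\,(1+\ell_xz)u\,dz$ twice and integrate the term containing $u_{xx}$ by parts. The resulting formulas show that $a,a_x,a_{xx}$ are continuous for $t>0$. Since $|\partial_x^j\ell|\le C_j\ell$ and $(\phi')^2\le C\phi$, they also give
$$
|a|+|a_x|\le Ce^{1/2},\qquad a_{xx}=-\frac1\ell\int\phi'u_x\,dz+O(e^{1/2}).
$$
Similarly $\overline{\F(u)}=-\frac2\ell\int\phi'uu_x\,dz+O(e)$. Hence
$$
\overline{\F(u)}-\F(a)=-\frac2\ell\int\phi'\,\big(u-a(x,t)\big)u_x\,dz+O(e).
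$$
Hardy's inequality $\int_0^1|g-g(0)|^2\le4\int_0^1(1-z)^2(g')^2$ gives
$$
\int_{-1}^1|u(x+\ell z)-u(x)|^2dz\le C\ell^2e,
$$
and therefore $|a-u(x)|\le C\ell e^{1/2}$. By Cauchy--Schwarz, $\overline{\F(u)}-\F(a)=O(e)$. Finally
$$
V_t=\overline{\F(u)}+\gamma\overline R+\ell_t\int z\phi u\,dz,
$$
and the last term is $O(e)$ because $\ell_t^2=\rho\le Ce$. This proves \eqref{comm}.

Now take $C_1=2C_0$ in Lemma \ref{rough}. Then $\frac12\overline R\le R[V]\le\frac32\overline R$. Since $|\ell_x|\le\ell\le\frac12$, the maps $x\mapsto x+\ell z$ are uniformly bi-Lipschitz for $|z|\le1$. So for some $c>0$ and almost every $t$,
\begin{equation}\label{Vb}
R[V]\ge c\rho,\qquad\int hR[V]\,dx\le C,\qquad\|V_x\|_{H^1}\le C.
\end{equation}
The last bound holds for every $t$, and $V_x\to u_0$ locally uniformly as $t\to0$.

\subsection{Final steps}
Take locally finite smooth partitions of unity $\{\zeta_i(x)\}_{i\ge0}$ of $\R$ and $\{\theta_j(t)\}$ of $(0,T)$, with compact supports, such that $h\ge2^i$ within distance one of $\supp\zeta_i$. Put
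$$
U^\sharp:=\sum_{i,j}\zeta_i\theta_j\,(\varphi_{ij}*V),
$$
where the $\varphi_{ij}$ are nonnegative mollifiers in $(x,t)$. The function $V$ and its first three $x$-derivatives are continuous, and so is $\F(V_x)$. Hence, if the mollifiers have small enough supports,
$$
\sum_{l\le3}|\partial_x^l(U^\sharp-V)|+\Big|R[U^\sharp]-\sum_{i,j}\zeta_i\theta_j\,(\varphi_{ij}*R[V])\Big|\le\tfrac14ct\rho ,
$$
and the last sum is at least $\frac12c\rho$. So $U^\sharp$ is a subsolution. By \eqref{Vb}, $\int\zeta_i\,(\varphi_{ij}*R[V])\,dx\le C2^{-i}$ on $\supp\theta_j$, and so $\int R[U^\sharp]\,dx$ is bounded. Thus $U^\sharp$ has all the properties stated in Proposition \ref{sub}. \qed

\section{Study of transverse crossings}\label{s6}

Theorem \ref{generic} does not identify any particular datum without a solution. Our last result gives a local test which does.

\begin{theorem}\label{analytic}
Let $s>3/2$ and $s\ge5/2-\alpha$. Suppose that \eqref{eq} has an $H^s$ solution with datum $u_0$, and that $u_0(x_0)=0$ and $u_0'(x_0)<0$. Then $u_0$ is real analytic near $x_0$.
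\end{theorem}

For example, let $u_0\in C_c^\infty$ be a positive multiple of $-x+e^{-1/x^2}$ near the origin. Then $K(2,2)$ has no $H^s$ solution with datum $u_0$ for any $s>3/2$, and the degenerate Airy equation has no $H^{5/2}$ solution. For the latter equation the exponent $5/2$ in Theorem \ref{analytic} is sharp, as Remark \ref{explicit} with $t_0=-1$ shows.

For the proof take $x_0=0$. Since $s>3/2$, both $u$ and $u_x$ are continuous. So there are $r,\tau,c>0$ such that, for $0\le t\le\tau$,
\begin{equation}\label{sign}
u_x\le-c\quad\text{if }|x|\le r,\qquad xu\le0\quad\text{if }r/2\le|x|\le r .
\end{equation}

\subsection{Smoothness}
\begin{lemma}\label{smooth}
The solution is smooth on $(-r,r)\times[0,\tau)$.
\end{lemma}

\begin{proof}
Fix $0<\delta<1/2$ with $2\delta<s-3/2$. Suppose that $\sigma\ge s$ and that $u\in L^2(0,\tau';H^\sigma_{loc}(-r,r))$ for all $\tau'<\tau$. We show that the same holds for $\sigma+\delta$. The lemma then follows by induction and from the equation.

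Let $\chi\in C_c^\infty(-r,r)$ be nonnegative and equal to one on $[-r/2,r/2]$, with $x\chi'\le0$. By \eqref{sign}, $u\chi\chi'\ge0$. Let $v=\tilde\chi u$, where $\tilde\chi\in C_c^\infty(-r,r)$ equals one near $\supp\chi$. Put $w=\chi v$ and $z=\chi'v$. Then
\begin{equation}\label{weq}
w_t=2vw_{xxx}+2\alpha v_xw_{xx}-6vz_{xx}+G,
\end{equation}
where $G$ is quadratic in $(v,v_x)$ with smooth coefficients. In particular $\|G\|_{H^{\sigma-1}}\le C\|v\|_{H^\sigma}$. We pair \eqref{weq} with $m(D)^2w$, where
$$
m(\xi):=\jb\xi^q\jb{\ep\xi}^{-\delta},\qquad q:=\sigma-1+\delta,\qquad 0<\ep<1 .
$$
Call a term {\it harmless} if it is $O(\|v\|_{H^\sigma}^2)$ uniformly in $\ep$ and $t$. The contribution of $G$ is harmless because $2\delta\le1$.

The other terms are trilinear forms. Let $\eta$ be the frequency of the coefficient $v$, let $\xi_1=\xi-\eta/2$ be that of the second factor, and let $\xi_2=-\xi-\eta/2$ be that of $m^2w$. Write $\lambda$ and $\Lambda$ for the least and greatest of $\jb\eta,\jb{\xi_1},\jb{\xi_2}$. The two greatest are comparable, and $\jb\xi^{1+2\delta}\hat g\in L^1$ for $g\in H^s$. By Young's inequality, a symbol which is $O(\lambda^{1+2\delta}\Lambda^{2\sigma})$ therefore gives a harmless term. This covers the bounds
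\begin{equation}\label{symb}
\lambda^2\Lambda^{2q+1},\qquad\lambda^{2q}\Lambda^3,\qquad\lambda^{q+1}\Lambda^{q+2}.
\end{equation}
In the region $|\eta|>|\xi|$, every symbol below is bounded by a sum of these. So we need only compare symbols where $|\eta|\le|\xi|$.

The first two terms on the right of \eqref{weq} have symbol $-2i\,m(\xi_2)^2(\xi_1^3+\alpha\eta\xi_1^2)$. We symmetrize it in $\xi_1,\xi_2$ and expand in $\eta$ to get
$$
-2i\eta\,\xi^2m(\xi)^2\Big(\frac{\xi m'(\xi)}{m(\xi)}-s_\alpha\Big)+O(\eta^2\jb\xi^{2q+1}).
$$
Now $\xi m'/m=\sigma-1+\delta\jb{\ep\xi}^{-2}-q\jb\xi^{-2}$. Put $n_1=\jb\xi m$ and $n_2=\jb{\ep\xi}^{-1}n_1$. Up to harmless terms, the contribution is
$$
-2(\sigma-1-s_\alpha)\int v_x(n_1(D)w)^2dx-2\delta\int v_x(n_2(D)w)^2dx .
$$
The third term has symbol $6\xi_1^2m(\xi_2)^2$, which differs from $-6\xi_1\xi_2m(\xi_1)m(\xi_2)$ by $O(|\eta|\jb\xi^{2q+1})$. Up to harmless terms it contributes $6\int v\,(m(D)z_x)(m(D)w_x)\,dx$.

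The multipliers $n_1$, $n_2$ and $i\xi m$ have order $\sigma+\delta$, uniformly in $\ep$. They map $H^\sigma$ to $H^{-\delta}$, and their commutators with $\chi$ and $\chi'$ map $H^\sigma$ to $H^{1-\delta}\subset H^\delta$. Multiplication by $v$ or $v_x$ is bounded on $H^\delta$. So the cutoffs can be moved outside the multipliers at a harmless cost. Using \eqref{sign}, $u\chi\chi'\ge0$ and $\sigma-1-s_\alpha\ge0$, we obtain
\begin{equation}\label{gain}
2c\delta\int_0^{t}\|\chi n_2(D)v\|^2\,dt'\le\tfrac12\|m(D)w(t)\|^2+C\int_0^{t}\|v\|_{H^\sigma}^2\,dt' .
\end{equation}

To justify the energy identity used here, first replace $m$ by $m\jb{\ep'\xi}^{-1}$. The identity is then valid because $w\in L^2_tH^\sigma$ and $w_t\in L^2_tH^{\sigma-3}$. The symbols, symmetrized as above, are bounded by $C_\ep\lambda\Lambda^{2\sigma}$. So we can let $\ep'\to0$ by dominated convergence.

For almost every $t<\tau$ we have $w(t)\in H^\sigma$, and then the right side of \eqref{gain} stays bounded as $\ep\to0$. It follows that $w\in L^2(0,t;H^{\sigma+\delta})$, as required.
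\end{proof}

\subsection{Analyticity}
By \eqref{sign}, for small $\rho_0\in(0,1)$ the set
$$
\Omega:=\{(x,t)\in(-r,r)\times[0,\tau):\ \phi:=\rho_0-u^2-t>0\}
$$
has compact closure in $(-r,r)\times[0,\tau)$. On it $u\phi_x=-2u^2u_x\ge0$. From now on, norms and integrals are taken over $\Omega$ or its time slices. Write $f_k=\partial_x^ku$. Leibniz's rule gives
$$
\partial_tf_k=2uf_{k+3}+2(k+\alpha)u_xf_{k+2}+G_k,
$$
where, for $k\geq 10$,
$$
|G_k|\le C\sum_{2\le j\le(k+5)/2}\binom{k+3}j\big(|f_j|+|f_{j-2}|\big)|f_{k+3-j}| .
$$

Fix an integer $k_0\ge10$ with $3k_0\ge6-4\alpha$. Put $[j]=(j-k_0)_+$ and $W_j=\phi^{2[j]}$, and define
$$
X_k:=\|W_kf_{k+1}\|_{L^2(\Omega)}+k^{-1/2}\sup_t\|W_kf_k\| .
$$
These numbers are finite by Lemma \ref{smooth}.

Let $k>k_0$ and $\omega=W_k^2=W_{k-1}W_{k+1}$. The derivatives of $\omega$ of order $l\le3$ vanish where $\phi=0$ and are bounded by $Ck^lW_{k-1}^2$. Integration by parts gives
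\begin{multline*}
\frac d{dt}\int\omega f_k^2\,dx\ge\int\big(6u\omega_x-(4k+4\alpha-6)u_x\omega\big)f_{k+1}^2\,dx\\
-Ck^3\|W_{k-1}f_k\|^2-2\int\omega|f_kG_k|\,dx .
\end{multline*}
The coefficient of $f_{k+1}^2$ is at least $ck\omega$. Integrating from $t$ to $\rho_0$, we find
\begin{equation}\label{rec}
X_k^2\le Ck^2X_{k-1}^2+Ck^{-1}X_{k-1}\|W_{k+1}G_k\|_{L^2(\Omega)} .
\end{equation}
For $j\ge k_0$, the function $W_{j+1}f_j$ vanishes at the ends of each time slice. Integrating its derivative gives
\begin{equation}\label{sup}
\sup_\Omega|W_{j+1}f_j|\le Cj^{3/2}(X_j+X_{j+1}).
\end{equation}

Let $b_j=A^{[j]}[j]!$, and choose $B\ge1$ with $X_j\le B$ for $1\le j\le k_0$. We claim that $X_k\le Bb_k$ for all $k$ if $A$ is large. Assume this for all indices below some $k>k_0$. Constants may now depend on $B$ and $k_0$, but not on $k$ or $A$.

For $2\le j\le(k+5)/2$ we have $j+1<k$ and $[j+1]+[k+2-j]\le[k]$. In particular $W_{k+1}\le W_{j+1}W_{k+2-j}$. The term $j=2$ contributes at most $Ck^2X_k$ to $\|W_{k+1}G_k\|_{L^2(\Omega)}$. Note that $[l]!$ is comparable to $l!/l^{k_0}$. So by \eqref{sup}, a term with $j\ge3$ contributes at most
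$$
C\binom{k+3}jj^{3/2}\,b_{j+1}b_{k+2-j}\le Ck^2b_k\,j^{5/2-k_0},
$$
which is summable in $j$. Since $kX_{k-1}\le Cb_k/A$, \eqref{rec} becomes
$$
X_k^2\le CA^{-1}b_k(b_k+X_k).
$$
For $A$ large this gives $X_k\le b_k$, and the claim follows.

Near the origin $\phi(x,0)\ge\rho_0/2$. There \eqref{sup} gives $|\partial_x^ju_0|\le C^{j+1}j!$ for all $j$, with $C$ now depending on $A$. This proves Theorem \ref{analytic}. \qed

\end{document}
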